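\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sep}{sep}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{Irreducible integer polynomials with small root separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an irreducible integer polynomial of degree $d$ and height $H$. Mahler (1964) showed that the distance between two roots of $P$ is at least a constant times $H^{-(d-1)}$. In the opposite direction, the best known examples have two roots at distance $H^{-d/2+O(1)}$, and the coefficient $1/2$ has been exceeded only by reducible polynomials. In this paper, we show that irreducible polynomials exceed it as well. For every $d\geq 2$, we construct infinitely many irreducible integer polynomials of degree $d$ with two roots at distance $O(H^{-(2d-1)/3})$. This improves the bound of Bugeaud and Dujella (2011) for every $d\geq4$. The coefficient $2/3$ is also attained by minimal polynomials of totally real algebraic integers.
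\par\vspace{2mm}
\noindent{\bfseries Keywords:} root separation; irreducible polynomial; conjugate algebraic numbers; transfer matrix
\par\vspace{2mm}
\noindent{\bfseries AMS Classification:} 11C08; 11J04; 12D10
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a polynomial $P\in\Z[x]$ of degree $d\geq2$ with distinct roots. Its \emph{height} $H(P)$ is the largest absolute value of a coefficient, and its \emph{separation} $\sep(P)$ is the least distance between two of its complex roots. Write $\sep(P)=H(P)^{-e(P)}$, and let
\[
e(d):=\limsup_{\deg P=d,\ H(P)\to\infty} e(P).
\]
Restricting $P$ to polynomials that are irreducible over $\Q$ defines $e_{\irr}(d)$, and restricting further to monic ones defines $e^*_{\irr}(d)$. These two exponents measure how close two conjugate algebraic numbers, or two conjugate algebraic integers, can be.

Mahler \cite{Mahler} proved that $e(d)\leq d-1$. It is elementary that $e_{\irr}(2)=1$, and Evertse \cite{Evertse} and Sch\"onhage \cite{Schonhage} showed that $e_{\irr}(3)=2$. For $d\geq4$ the value is unknown; see \cite{BM10} for a survey. Mignotte \cite{Mignotte} gave examples with exponent about $d/4$. Bugeaud and Mignotte \cite{BM04} reached $d/2$ for even $d$, and Beresnevich, Bernik and G\"otze \cite{BBG} reached $(d+1)/3$ for all $d$. The best bounds that we know of are due to Bugeaud and Dujella \cite{BD11,BD14}: for $d\geq4$,
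\begin{equation}\label{eq:old}
e_{\irr}(d)\geq\frac d2+\frac{d-2}{4(d-1)},\qquad e^*_{\irr}(d)\geq\frac d2-\frac14 .
\end{equation}

More is known if irreducibility is dropped. Bugeaud and Dujella \cite{BD14} proved that $e(d)\geq(2d-1)/3$. Their polynomials have a linear factor, and one of the two close roots is rational, so they give no information about conjugates. This leaves the following problem.

\begin{problem}\label{prob:main}
Is there a constant $c>1/2$ such that $e_{\irr}(d)\geq cd$ for all large $d$? Is the same true of $e^*_{\irr}(d)$?
\end{problem}

In this paper, we answer both questions affirmatively. Our first result shows that irreducible polynomials attain the exponent obtained in \cite{BD14} for reducible ones.

\begin{theorem}\label{thm:main}
For every $d\geq2$, there are a constant $C_d$ and infinitely many primitive irreducible polynomials $P\in\Z[x]$ of degree $d$ having two real roots $\alpha\neq\beta$ with
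\[
|\alpha-\beta|\leq C_d\,H(P)^{-(2d-1)/3}.
\]
In particular, $e_{\irr}(d)\geq(2d-1)/3$.
\end{theorem}

There is also a related question for polynomials with only real roots. Abrams, Landau, Pommersheim and Srivastava \cite[Question 6]{ALPS} asked how small their separation can be. The characteristic polynomials of the Wilkinson-type tridiagonal matrices recalled in \cite{ALPS} give the exponent $(d-2)/2$. Our second result improves this and covers the monic case.

\begin{theorem}\label{thm:real}
For a suitable constant $C_d$, the following hold.
\begin{enumerate}
\item[$(1)$] For every $d\geq2$, infinitely many primitive irreducible $P\in\Z[x]$ of degree $d$ have only real roots and satisfy $\sep(P)\leq C_d\,H(P)^{-(2d/3-1/2)}$.
\item[$(2)$] For every $d\geq3$, infinitely many monic irreducible $P\in\Z[x]$ of degree $d$ have only real roots and satisfy $\sep(P)\leq C_d\,H(P)^{-(2d/3-3/2)}$. In particular, $e^*_{\irr}(d)\geq 2d/3-3/2$.
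\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} improves the first bound in \eqref{eq:old} for every $d\geq4$. For $d=4,5,6$, it replaces $13/6$, $43/16$, $16/5$ by $7/3$, $3$, $11/3$. Theorem \ref{thm:real} improves the second bound for every $d\geq8$. We do not determine the exact exponents, and the range between $(2d-1)/3$ and $d-1$ remains open.

Our construction resembles the mechanism behind the theorem of Liu, Tait and Wang \cite{LTW} that double kites minimize the adjacency spectral gap. In their analysis \cite[Section 3]{LTW}, which builds on Stani\'c \cite{Stanic}, the two largest eigenvalues solve equations of the form
\[
q(x)=\frac{p_{s-1}(x)+1}{p_s(x)},\qquad q(x)=\frac{p_{s-1}(x)-1}{p_s(x)},
\]
where $p_s$ is the characteristic polynomial of a long path. The right-hand sides come from running one recurrence along the path with two different boundary conditions. They differ by only $2/p_s(x)$, and the mean value theorem turns this into a very small gap. In that setting the two boundary conditions are rational, so the characteristic polynomial factors. We also use a long recurrence, but take boundary conditions that are algebraically conjugate. The proof runs as follows.

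1. Choose the boundary conditions. We fix a cubic $X(w)$ and use the three solutions $w$ of $X(w)=x$. Near a critical value $x_0$ of $X$, two of them lie near the critical point.

2. Run a recurrence of length $k$ whose transfer matrices are singular at $x_0$. It nearly forgets the difference between these two solutions. We obtain a pencil of polynomials $r-\eta s$ with two roots whose images under $X$ differ by about $|\eta|^{k+1/2}$ (Lemma \ref{lem:splitting}).

3. Use the third solution to lower the degree. The coefficients of the recurrence are chosen so that $r$ and $s$ vanish to order $k$ there, and the common factor is removed (Lemmas \ref{lem:interlacing} and \ref{lem:two-point}).

4. Pass to the polynomial whose roots are the values of $X$. This cubes the height (Lemma \ref{lem:resultant}). Taking $\eta=1/n$ proves Theorem \ref{thm:real}.

5. Treat both critical points of $X$ at once, and rescale so that they become conjugate quadratic irrationals. Then $\eta$ can be of order $b^{-2}$ for a member of the pencil of height $O(b)$. This proves Theorem \ref{thm:main}.

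Several ingredients have precedents. The reducible family in \cite{BD14} also comes from a three-term recurrence and is cubic in its parameter. The polynomials in step 3 are remainders of Pad\'e approximations to a cubic algebraic function, as in the hypergeometric method of Thue and Siegel. The recurrence in Section \ref{sec:real} belongs to the continued fractions for ternary trees studied by Gessel and Xin \cite{GX}. Geometrically, step 2 applies elementary transformations to a trigonal curve, a known way of producing $A_k$ singularities; see \cite{Schneider}. Convergents of irrational numbers were used for cubic polynomials in \cite{Evertse,Schonhage}. The only nonelementary result that we quote is Lemma \ref{lem:schinzel}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the lemmas common to both constructions.

\subsection{Definitions and notation}

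We write $A\ll B$ if $|A|\leq C|B|$, and $A\asymp B$ if $A\ll B\ll A$. The implied constants may depend on $d$ and on the fixed polynomials under discussion, but never on the parameters $\varphi$, $\eta$, $n$, $a$, $b$.

For a cubic $X\in\R[w]$, let
\[
\M(X):=\{A(X(w))+B(X(w))\,w:\ A,B\in\R[x]\}\subset\R[w].
\]
Comparing degrees modulo $3$ shows that $A$ and $B$ are determined by the element they represent. For $r=A(X)+B(X)w$ and $s=C(X)+D(X)w$, define
\[
[r,s]:=AD-BC\in\R[x].
\]
This bracket is alternating and bilinear, and $[Xr,s]=x[r,s]$. It is the determinant of the transfer matrix taking $(1,w)$ to $(r,s)$. Direct expansion gives
\begin{equation}\label{eq:transfer}
r(u)s(v)-r(v)s(u)=[r,s](x)\,(v-u)\qquad\text{whenever } X(u)=X(v)=x .
\end{equation}

\subsection{Preliminary lemmas}

The first lemma is our counterpart of the gap estimate for double kites in \cite{LTW}.

\begin{lemma}\label{lem:splitting}
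Let $X$ be a real cubic, and let $c\in\R$ satisfy $X'(c)=0\neq X''(c)$. Let $r,s\in\M(X)$. Suppose that $s(c)\neq0$, that $r$ has a zero of order exactly $2$ at $c$, and that $[r,s]$ has a zero of order exactly $k\geq1$ at $x_0:=X(c)$. If $\eta$ is sufficiently small and has the sign of $r''(c)s(c)$, then $r-\eta s$ has real roots $w_-<c<w_+$, tending to $c$ as $\eta\to0$, with
\[
|X(w_+)-X(w_-)|\asymp|\eta|^{k+1/2}.
\]
\end{lemma}

\begin{proof}
Write $X(w)-x_0=(w-c)^2L(w)$, where $L(c)\neq0$. Then $\varphi:=(w-c)\sqrt{|L(w)|}$ is an increasing analytic coordinate near $c$, and $X=x_0\pm\varphi^2$ with a fixed sign. Let $w(\varphi)$ be the inverse function, and put $N(\varphi):=r(w(\varphi))/s(w(\varphi))$. We have
\[
N(\varphi)=\gamma\varphi^2+O(\varphi^3),\qquad N'(\varphi)=2\gamma\varphi+O(\varphi^2),
\]
where $\gamma\neq0$ has the sign of $r''(c)s(c)$. Applying \eqref{eq:transfer} to $u=w(\varphi)$ and $v=w(-\varphi)$ gives, for small $\varphi$,
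\begin{equation}\label{eq:nearly-even}
|N(\varphi)-N(-\varphi)|\asymp|\varphi|^{2k+1}.
\end{equation}

For small $\eta$ with $\eta/\gamma>0$, the equation $N=\eta$ has solutions $\varphi_+$ and $-\varphi_-$ with $\varphi_\pm=(1+o(1))\sqrt{\eta/\gamma}$. Put $w_\pm:=w(\pm\varphi_\pm)$. Since $N(\varphi_+)=N(-\varphi_-)$, it follows from \eqref{eq:nearly-even} that
\[
|N(\varphi_-)-N(\varphi_+)|=|N(\varphi_-)-N(-\varphi_-)|\asymp|\eta|^{k+1/2}.
\]
Between $\varphi_-$ and $\varphi_+$ we have $|N'|\asymp|\eta|^{1/2}$. The mean value theorem therefore gives $|\varphi_+-\varphi_-|\asymp|\eta|^k$. Hence $|X(w_+)-X(w_-)|=|\varphi_+^2-\varphi_-^2|\asymp|\eta|^{k+1/2}$.
\end{proof}

\begin{lemma}\label{lem:resultant}
Let $X\in\Z[w]$ be a cubic. Let $G\in\Z[w]$ be irreducible over $\Q$, with degree $d$, leading coefficient $\ell$ and roots $w_1,\ldots,w_d$. Put
\[
P(x):=\ell^3\prod_{i=1}^d\bigl(x-X(w_i)\bigr).
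\]
Then $P\in\Z[x]$ and $H(P)\ll H(G)^3$, with a constant depending only on $X$ and $d$. If $P$ has a simple root, then $P$ is irreducible over $\Q$.
\end{lemma}

\begin{proof}
The polynomial $P$ is the resultant of $G(w)$ and $x-X(w)$ with respect to $w$. Exactly three rows of the Sylvester matrix contain the coefficients of $G$, which proves the first two assertions. Moreover, $P/\ell^3$ is the characteristic polynomial of $X(w_1)$ in $\Q(w_1)/\Q$. It is thus a power of the minimal polynomial of $X(w_1)$, and the exponent is $1$ if there is a simple root.
\end{proof}

We use Schinzel's form of the Hilbert irreducibility theorem.

\begin{lemma}[\cite{Schinzel}]\label{lem:schinzel}
Let $F\in\Q[t_1,\ldots,t_j,w]$ be irreducible and of positive degree in $w$. There are integers $m\geq1$ and $t_1^0,\ldots,t_j^0$ such that $F(t_1,\ldots,t_j,w)$ is irreducible in $\Q[w]$ for all sufficiently large integers $t_1,\ldots,t_j$ with $t_i\equiv t_i^0\pmod m$.
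\end{lemma}

The lemma applies to $tg-h$ and to $t_1g+t_2h$ whenever $g,h\in\Q[w]$ are nonzero, coprime and not both constant. Indeed, in any factorization one factor is free of the parameters, and so divides both $g$ and $h$.

The last lemma is a standard fact about approximation within a residue class.

\begin{lemma}\label{lem:approx}
Let $\xi>0$ be irrational, let $\varepsilon\in\{1,-1\}$, and let $m\geq1$, $a_0$, $b_0$ be integers. There are arbitrarily large integers $a\equiv a_0$ and $b\equiv b_0\pmod m$ with
\[
0<\varepsilon\Big(\xi-\frac ab\Big)\leq\frac{6m^2}{b^2}.
\]
\end{lemma}

\begin{proof}
Let $A_l/B_l$ be the convergents of $\xi$, and put $E_l:=\varepsilon(B_l\xi-A_l)$. For infinitely many $l$ we have $0<-E_{l+1}<E_l<1/B_{l+1}$. The vectors $(A_l,B_l)$ and $(A_{l+1},B_{l+1})$ form a basis of $\Z^2$. So there are integers $m<i\leq2m$ and $1\leq j\leq m$ such that
\[
(a,b):=i(A_l,B_l)+j(A_{l+1},B_{l+1})\equiv(a_0,b_0)\pmod m .
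\]
Then $b\leq3mB_{l+1}$, and $0<\varepsilon(b\xi-a)=iE_l+jE_{l+1}\leq2m/B_{l+1}\leq6m^2/b$.
\end{proof}

\section{Polynomials with only real roots}\label{sec:real}

In this section, we prove Theorem \ref{thm:real}. Throughout, $X(w):=w^2(1-w)$. The critical point is $c=0$, and the remaining solution of $X(w)=0$ is $w=1$.

\subsection{A three-term recurrence}

Define $g_0=g_1=1$ and, for $k\geq1$,
\begin{equation}\label{eq:g-rec}
(1-w)\,g_{k+1}=g_k-\kappa_kw^2g_{k-1},\qquad \kappa_k:=\frac{g_k(1)}{g_{k-1}(1)}.
\end{equation}
For instance, $g_2=1+w$, $g_3=1+2w$ and $g_4=1+3w+\frac32w^2$.

\begin{lemma}\label{lem:interlacing}
For every $k\geq0$, the recurrence defines a polynomial $g_k\in\Q[w]$ of degree $\lfloor k/2\rfloor$, with positive leading coefficient and $g_k(0)=1$. Its roots are simple and negative. If $k\geq1$ and these roots are $\rho_1>\rho_2>\cdots$, then $(-1)^{i-1}g_{k-1}(\rho_i)>0$ for each $i$.
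\end{lemma}

\begin{proof}
The cases $k=0,1$ are clear. Suppose that the assertions hold for $k-1$ and $k$. Then $g_{k-1}(1)$ and $g_k(1)$ are positive, so $\kappa_k>0$. The polynomial $g_k-\kappa_kw^2g_{k-1}$ vanishes at $1$, has degree $\lfloor(k-1)/2\rfloor+2$, and has negative leading coefficient. Hence $g_{k+1}$ is a polynomial of degree $\lfloor(k+1)/2\rfloor$ with positive leading coefficient, and $g_{k+1}(0)=1$.

Put $j:=\lfloor k/2\rfloor$, $\rho_0:=0$ and $\rho_{j+1}:=-\infty$. By \eqref{eq:g-rec}, the sign of $g_{k+1}(\rho_i)$ is $(-1)^i$ for $0\leq i\leq j$. Thus $g_{k+1}$ has a root in $(\rho_i,\rho_{i-1})$ for $1\leq i\leq j$. If $\deg g_{k+1}=j+1$, its sign near $-\infty$ is $(-1)^{j+1}$, so the same holds for $i=j+1$. This accounts for all roots of $g_{k+1}$. Since $g_k$ has sign $(-1)^{i-1}$ on $(\rho_i,\rho_{i-1})$, the induction is complete.
\end{proof}

Put $r_k:=(1-w)^kg_k$. Then $r_0=1$, $r_1=1-w$, and \eqref{eq:g-rec} becomes
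\[
r_{k+1}=r_k-\kappa_kXr_{k-1}.
\]
Consequently $r_k\in\M(X)$ and $[r_k,r_{k+1}]=\kappa_kx\,[r_{k-1},r_k]$. As $[r_0,r_1]=-1$, we obtain
\begin{equation}\label{eq:bracket-one}
[r_{k-1},r_k]=-\kappa_1\cdots\kappa_{k-1}\,x^{k-1}\qquad(k\geq1).
\end{equation}

\subsection{The separation of the roots}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We treat both parts together. For (1), put $k:=2d-2$ and $T:=1$. For (2), put $k:=2d-5$ and $T:=1+X$. Choose a positive integer $q$ with $qg_{k-1},qg_k\in\Z[w]$, and define
\[
G_n:=q\,\bigl(n\,w^2g_{k-1}-Tg_k\bigr)\qquad(n\geq1).
\]
In case (1), the polynomials $w^2g_{k-1}$ and $Tg_k$ have degrees $d$ and $d-1$. In case (2), they have degrees $d-1$ and $d$. Hence $\deg G_n=d$ and $H(G_n)\ll n$. In case (2), the leading coefficient $\ell$ of $G_n$ does not depend on $n$.

By Lemma \ref{lem:interlacing}, all roots of $w^2g_{k-1}$ lie in $(-\infty,0]$, and none is a root of $g_k$. Also $T\geq1$ on $(-\infty,0]$. So $w^2g_{k-1}$ and $Tg_k$ are coprime, and Lemma \ref{lem:schinzel} shows that $G_n$ is irreducible for infinitely many $n$. Let $n\to\infty$ through these values.

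Apply Lemma \ref{lem:splitting} with $c=0$, $\eta=1/n$ and
\[
r:=Xr_{k-1}=(1-w)^kw^2g_{k-1},\qquad s:=Tr_k=(1-w)^k\,Tg_k .
\]
Here $s(0)=1$ and $r=w^2+O(w^3)$. By \eqref{eq:bracket-one}, $[r,s]$ has a zero of order exactly $k$ at $0$. Since $r-\eta s$ is a nonzero constant times $(1-w)^kG_n$, the polynomial $G_n$ has real roots $w_-<0<w_+$, tending to $0$, with
\begin{equation}\label{eq:sep-one}
|X(w_+)-X(w_-)|\asymp n^{-(k+1/2)}.
\end{equation}

We next locate the other roots. We have $G_n/(qn)\to w^2g_{k-1}$. Thus exactly two roots of $G_n$ tend to $0$, and exactly one tends to each root of $g_{k-1}$. In case (2), one further root tends to infinity. Nonreal roots occur in conjugate pairs, so all these roots are real for large $n$. Since $X>0$ on $(-\infty,0)$, the values of $X$ at the roots other than $w_\pm$ stay away from $0$.

Let $P_n$ be the polynomial obtained from $X$ and $G_n$ in Lemma \ref{lem:resultant}. All its roots are real, and $X(w_+)$ is a simple root by \eqref{eq:sep-one} and the preceding paragraph. Hence $P_n$ is irreducible, and $H(P_n)\ll n^3$. In case (1), let $P$ be $P_n$ divided by its content. In case (2), let $P(x):=\ell^{3d-3}P_n(x/\ell^3)$, which is a monic integer polynomial. In both cases $H(P)\ll n^3$, and
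\[
\sep(P)\ll n^{-(k+1/2)}\ll H(P)^{-(2k+1)/6}.
\]
The exponent $(2k+1)/6$ equals $2d/3-1/2$ in case (1) and $2d/3-3/2$ in case (2). Finally, $0<\sep(P)\to0$, so infinitely many different polynomials $P$ arise.
\end{proof}

\section{A recurrence for two critical points}\label{sec:two}

From now on, $X(w):=w^3-3w$, so that
\begin{equation}\label{eq:factor}
X-2=(w-2)(w+1)^2,\qquad X+2=(w+2)(w-1)^2 .
\end{equation}
We need elements of $\M(X)$ that vanish to high order at both $2$ and $-2$. They are found among linear combinations of path polynomials. Let $p_0=1$, $p_1=w$ and $p_j=wp_{j-1}-p_{j-2}$. With $w=2\cos\theta$, we have
\[
X=2\cos3\theta,\qquad \sin j\theta=p_{j-1}(w)\sin\theta .
\]

\subsection{Combinations of path polynomials}

For $k\geq0$, let $J_k^+$ and $J_k^-$ be the sets of odd and of even integers in $[1,3k+2]$, respectively, that are not divisible by $3$. Each pair $\{3i+1,3i+2\}$ with $0\leq i\leq k$ contributes one element to each set, so $|J_k^\pm|=k+1$. Define
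\[
F_k^\pm(\theta):=(-1)^k(2k+1)!\sum_{j\in J_k^\pm}\frac{\sin j\theta}{j\prod_{i\in J_k^\pm\setminus\{j\}}(j^2-i^2)},
\]
and define $r_k^\pm\in\Q[w]$ by $F_k^\pm(\theta)=r_k^\pm(w)\sin\theta$. Thus $r_0^+=1$ and $r_0^-=w/2$. Put
\[
\lambda_k:=9+\frac{3(-1)^k}{2k+3},\qquad \mu_k:=9-\frac{3(-1)^k}{2k+3}.
\]
These two numbers are positive, rational and distinct.

\begin{lemma}\label{lem:recurrence}
For every $k\geq0$, we have $F_k^\pm(\theta)=\theta^{2k+1}+O(\theta^{2k+3})$ and
\begin{equation}\label{eq:r-rec}
\lambda_kr_{k+1}^+=2r_k^+-Xr_k^-,\qquad \mu_kr_{k+1}^-=2r_k^--Xr_k^+ .
\end{equation}
\end{lemma}

\begin{proof}
For distinct $z_0,\ldots,z_k$, the divided difference $\sum_j z_j^l/\prod_{i\neq j}(z_j-z_i)$ equals $0$ for $0\leq l<k$, equals $1$ for $l=k$, and equals $\sum_jz_j$ for $l=k+1$. Applying this to the squares of the elements of $J_k^\pm$ gives
\[
F_k^\pm(\theta)=\theta^{2k+1}\bigl(1-\sigma_k^\pm\theta^2+O(\theta^4)\bigr),\qquad
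\sigma_k^\pm:=\frac{1}{(2k+2)(2k+3)}\sum_{j\in J_k^\pm}j^2 .
\]
The pair $\{3i+1,3i+2\}$ contributes $(-1)^i(6i+3)$ to $\sum_{j\in J_k^-}j^2-\sum_{j\in J_k^+}j^2$. This difference is therefore $3(-1)^k(k+1)$, and
\[
2(\sigma_k^--\sigma_k^+)=\frac{3(-1)^k}{2k+3}.
\]
Since $X=2-9\theta^2+O(\theta^4)$, it follows that
\[
2F_k^+-XF_k^-=\lambda_k\theta^{2k+3}+O(\theta^{2k+5}),\qquad
2F_k^--XF_k^+=\mu_k\theta^{2k+3}+O(\theta^{2k+5}).
\]

Now $X\sin j\theta=\sin(j+3)\theta+\sin(j-3)\theta$. Hence $2F_k^\pm-XF_k^\mp$ is a linear combination of the functions $\sin j\theta$ with $j\in J_{k+1}^\pm$. Such a combination is determined by its Taylor coefficients up to $\theta^{2k+3}$, because the Vandermonde-type matrix $(j^{2l+1})$, with $j\in J_{k+1}^\pm$ and $0\leq l\leq k+1$, is nonsingular. The two functions above are thus $\lambda_kF_{k+1}^+$ and $\mu_kF_{k+1}^-$. Dividing by $\sin\theta$ proves \eqref{eq:r-rec}.
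\end{proof}

\subsection{Removing the common factor}

\begin{lemma}\label{lem:two-point}
For every $k\geq0$, the following assertions hold.
\begin{enumerate}
\item[$(1)$] $r_k^\pm\in\M(X)$, and $[r_k^+,r_k^-]$ is a nonzero constant times $(4-x^2)^k$.
\item[$(2)$] $r_k^+(-1)>0>r_k^-(-1)$, and $r_k^+(-1)+r_k^-(-1)\neq0$.
\item[$(3)$] $r_k^\pm=(4-w^2)^kg_k^\pm$, where $g_k^+\in\Q[w]$ is even, $g_k^-\in\Q[w]$ is odd, and $g_k^\pm(2)=4^{-k}$. One of $g_k^+$, $g_k^-$ has degree $k$, and the other has degree $k+1$.
\item[$(4)$] $g_k^+$ and $g_k^-$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[r_0^+,r_0^-]=1/2$. By \eqref{eq:r-rec} and induction, $r_k^\pm\in\M(X)$ and
\[
\lambda_k\mu_k\,[r_{k+1}^+,r_{k+1}^-]=(4-x^2)\,[r_k^+,r_k^-].
\]

(2) For $k=0$ the two values are $1$ and $-1/2$. Suppose that (2) holds for $k$, and put $D:=r_k^+(-1)-r_k^-(-1)>0$. Since $X(-1)=2$, equation \eqref{eq:r-rec} gives
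\[
r_{k+1}^+(-1)=\frac{2D}{\lambda_k},\qquad r_{k+1}^-(-1)=-\frac{2D}{\mu_k}.
\]
These values have the required signs, and their sum is nonzero because $\lambda_k\neq\mu_k$.

(3) The polynomial $p_{j-1}$ has degree $j-1$ and the parity of $j-1$. So $r_k^+$ is even, $r_k^-$ is odd, and their degrees are $3k$ and $3k+1$ in some order. As $\theta\to0$, Lemma \ref{lem:recurrence} gives $r_k^\pm(w)\sim\theta^{2k}$, while $4-w^2\sim4\theta^2$. Hence $r_k^\pm$ has a zero of order exactly $k$ at $2$, and by parity also at $-2$. The quotient $g_k^\pm$ takes the value $4^{-k}$ at $2$.

(4) Suppose that $u\in\mathbb{C}$ is a common root of $g_k^+$ and $g_k^-$. Then $r_k^+(u)=r_k^-(u)=0$. The transfer matrix at $x=X(u)$ therefore annihilates the vector $(1,u)$, and so $[r_k^+,r_k^-]$ vanishes at $X(u)$. By (1) and \eqref{eq:factor}, $u\in\{\pm1,\pm2\}$. This contradicts (2), (3) and parity.
\end{proof}

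\section{Completion of the proof}

It remains to choose a member of the pencil spanned by $g_k^+$ and $g_k^-$. We first find the member with a double root at $-1$, and then approximate it after rescaling $w$ by $\sqrt2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k:=d-1\geq1$, $\lambda:=\lambda_{k-1}$ and $\mu:=\mu_{k-1}$. Define
\[
r:=\lambda r_k^++\mu r_k^-,\qquad s:=r_k^+,\qquad g:=\lambda g_k^++\mu g_k^- .
\]
Adding the two equations in \eqref{eq:r-rec}, with $k-1$ in place of $k$, gives
\[
r=(2-X)\,(r_{k-1}^++r_{k-1}^-).
\]
By \eqref{eq:factor} and Lemma \ref{lem:two-point}\,(2), $r$ has a zero of order exactly $2$ at $-1$, and $s(-1)\neq0$. By Lemma \ref{lem:two-point}\,(1), the bracket $[r,s]=-\mu[r_k^+,r_k^-]$ has a zero of order exactly $k$ at $X(-1)=2$. Thus Lemma \ref{lem:splitting} applies with $c=-1$. Let $\varepsilon$ be the sign of $r''(-1)s(-1)$. Since
\[
r-\eta s=(4-w^2)^k(g-\eta g_k^+),
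\]
for small $\eta$ of sign $\varepsilon$ the polynomial $g-\eta g_k^+$ has real roots $w_\pm$, tending to $-1$, with
\begin{equation}\label{eq:sep-two}
|X(w_+)-X(w_-)|\asymp|\eta|^{d-1/2}.
\end{equation}

By Lemma \ref{lem:two-point}\,(3), $g$ has degree $d$ and $g(2)=18\cdot4^{-k}\neq0$. Also, $-1$ is a root of $g$ of multiplicity exactly $2$. For small $\eta$, the polynomial $g-\eta g_k^+$ has degree $d$, and its roots converge to those of $g$ as $\eta\to0$. The only solutions of $X(w)=2$ are $-1$ and $2$. Hence the values of $X$ at the roots other than $w_\pm$ stay away from $2$. Together with \eqref{eq:sep-two}, this shows that
\begin{equation}\label{eq:simple}
X(w_+)\ \text{differs from the value of $X$ at every other root of } g-\eta g_k^+ .
\end{equation}

We now rescale. Put $v=\sqrt2\,w$ and
\[
h^+(v):=g_k^+(v/\sqrt2),\qquad h^-(v):=\sqrt2\,g_k^-(v/\sqrt2),\qquad Y(v):=v^3-6v=2\sqrt2\,X(w).
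\]
Since $g_k^+$ is even and $g_k^-$ is odd, $h^\pm\in\Q[v]$. They are coprime by Lemma \ref{lem:two-point}\,(4). Choose a positive integer $q$ with $qh^\pm\in\Z[v]$. For positive integers $a,b$, let $G_{a,b}:=q(ah^++bh^-)$. Then
\begin{equation}\label{eq:eta}
G_{a,b}(\sqrt2\,w)=\frac{\sqrt2\,qb}{\mu}\,\bigl(g(w)-\eta g_k^+(w)\bigr),\quad\text{where}\quad
\eta=\frac{\mu}{\sqrt2}\Big(\xi-\frac ab\Big),\quad \xi:=\frac{\sqrt2\,\lambda}{\mu}.
\end{equation}
The number $\xi$ is positive and irrational.

By Lemma \ref{lem:schinzel}, there are $m,a_0,b_0$ such that $G_{a,b}$ is irreducible over $\Q$ for all large $a\equiv a_0$ and $b\equiv b_0\pmod m$. By Lemma \ref{lem:approx}, we can let $a,b\to\infty$ in these classes so that
\[
0<\varepsilon\eta\ll b^{-2}.
\]
In particular, $a\ll b$ and $H(G_{a,b})\ll b$.

Apply Lemma \ref{lem:resultant} to $Y$ and $G_{a,b}$, and let $P$ be the resulting polynomial divided by its content. Then $P$ has degree $d$ and $H(P)\ll b^3$. By \eqref{eq:eta}, its roots are the numbers $2\sqrt2\,X(w)$, where $w$ runs over the roots of $g-\eta g_k^+$. By \eqref{eq:simple}, $P$ has a simple root, so it is irreducible. Its real roots $\alpha:=2\sqrt2\,X(w_+)$ and $\beta:=2\sqrt2\,X(w_-)$ satisfy, by \eqref{eq:sep-two},
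\[
0<|\alpha-\beta|\ll b^{-(2d-1)}\ll H(P)^{-(2d-1)/3}.
\]
Since $|\alpha-\beta|\to0$, infinitely many different polynomials $P$ arise. This proves the theorem.
\end{proof}

\begin{remark}
For $d=4$, the polynomials $g_3^+$ and $g_3^-$ are constant multiples of $7w^4+21w^2+2$ and $2w^3+w$, and $g$ is a constant multiple of $(w+1)^2(7w^2+6w+2)$. After renormalizing the parameters, $P$ is the primitive part of the resultant, with respect to $v$, of
\[
a\,(7v^4+42v^2+8)+20b\,(v^3+v)\qquad\text{and}\qquad x-v^3+6v,
\]
where $|b/a-\sqrt2|\ll a^{-2}$. Its height is $O(a^3)$, and two of its roots are at distance $O(a^{-7})$.
\end{remark}

\end{document}
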